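\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\renewcommand{\themainthm}{\Alph{mainthm}}
\renewcommand{\refname}{Bibliography}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
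\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Embedding nilpotent groups without raising the class]{Embedding nilpotent groups in fundamental groups of affine surfaces without raising the class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated nilpotent group of class $c$ embeds in the fundamental group of a smooth complex affine surface which is nilpotent of the same class $c$. The embedding is strictly compatible with the lower central series, and it enlarges the last term of that series only by a finite index.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Campana \cite{Campana95} asked whether a nilpotent K\"ahler group must be virtually of class at most $2$. Aguilar and Campana \cite{AC} extended the question to quasi-projective varieties, and it has been answered positively under several extra hypotheses \cite{Shim2, CDHP, Rogcd}. Polevoy and Rogov \cite{PR} have now shown that the general answer in the quasi-projective case is negative. They found a smooth affine surface whose fundamental group is virtually nilpotent of rational class $3$. They also report that Shimoji has obtained examples of higher class.

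One can then ask how complicated a quasi-projective group of a given class $c$ can be. The group itself is strongly restricted by Hodge theory. For instance, the unitriangular group $U_{c+1}(\Z)$ is not quasi-projective for $c\ge3$ \cite{Shim3}. We show that its subgroups are not restricted at all. We write $\gamma_1\Gamma=\Gamma$ and $\gamma_{k+1}\Gamma=[\Gamma,\gamma_k\Gamma]$; this indexing is shifted by one from that of \cite{PR}.

\begin{mainthm}\label{A}
Let $N$ be a finitely generated nilpotent group of class $c\ge1$. There exist a smooth complex affine surface $S$ and an embedding $N\subseteq\Gamma:=\pi_1(S)$ such that:
\begin{enumerate}
\item $\Gamma$ is nilpotent of class $c$;
\item $N\cap\gamma_k\Gamma=\gamma_kN$ for every $k$;
\item $\gamma_cN$ has finite index in $\gamma_c\Gamma$.
\end{enumerate}
If $N$ is torsion-free, then $\Gamma$ can be chosen torsion-free, provided that the equalities in \textup{(2)} are required only up to finite index.
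\end{mainthm}

The class in (1) is the least possible. By (2), the same embedding is optimal for all lower central quotients at once: $N/\gamma_kN$ embeds in $\Gamma/\gamma_k\Gamma$ for each $k$.

Recall that the \emph{rational class} of a finitely generated virtually nilpotent group is the class of any torsion-free nilpotent subgroup of finite index.

\begin{maincor}\label{B}
Every finitely generated virtually nilpotent group embeds in the fundamental group of a smooth affine surface which is virtually nilpotent of the same rational class.
\end{maincor}

Both statements come from one explicit family of varieties. Let $\uu_{c,m}$ be the Lie algebra of strictly block upper triangular rational matrices with $c+1$ diagonal blocks of sizes $1,m,\dots,m,1$.

\begin{mainthm}\label{C}
For all $c,m\ge1$ there is a smooth rational quasi-projective variety $Y_{c,m}$ whose fundamental group is nilpotent of class $c$. The group $\gamma_c\pi_1(Y_{c,m})$ has rank one, and the Maltsev Lie algebra of $\pi_1(Y_{c,m})$ contains $\uu_{c,m}$.
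\end{mainthm}

To build $Y_{c,m}$ we superimpose many copies of the braid arrangement on $c+1$ points. We then blow up certain flats and add open parts of the exceptional divisors to the complement. The new relations make the normal closure of each meridian abelian, so the group becomes nilpotent. They are nevertheless invisible to an alternating sum over all the copies, and this sum detects a commutator of length $c$.

Some comments on earlier work and on the scope of the results are in order.
\begin{itemize}
\item Taking $N=U_4(\Z)$ gives the main theorem of \cite{PR}, with a torsion-free nilpotent group in place of a virtually nilpotent one. Taking $N=U_{c+1}(\Z)$ gives class $c$ together with derived length $\lceil\log_2(c+1)\rceil$, the largest possible for that class. Our groups are much bigger than the one in \cite{PR}, which has the minimal Hirsch length $8$.
\item Theorem \ref{A} says more than that the class or the derived length is unbounded. A torsion-free $N$ embeds in some $U_n(\Z)$, but $n$ cannot be bounded in terms of the class of $N$. Here the block size $m$ absorbs the size of $N$, and the class stays fixed.
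\item Two ideas are taken from \cite{PR}: adding exceptional divisors at infinity, and using a relation between elements of commuting normal subgroups to make those subgroups abelian. Partial compactifications of arrangement complements were studied by Aguilar \cite{Ag}. We compute Maltsev Lie algebras by Kohno's method \cite{Kohno}. The upper bound on the class is modelled on the nilpotency of reduced free groups and homotopy string link groups \cite{Milnor, HL}.
\item We do not prove Theorem \ref{A} for smooth projective surfaces, which would be its strongest natural form. The group $\pi_1(Y_{c,m})$ is generated by loops around the boundary, so the method needs non-compactness. Nor do we know whether $\Gamma$ can also be given the same derived length as $N$.
\end{itemize}

Section \ref{prelim sec} contains the general tools. Subsection \ref{group prep} reduces the embedding problem to the algebras $\uu_{c,m}$, and subsections \ref{comm prep} and \ref{modif prep} treat arrangement complements and their partial compactifications.

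In section \ref{main sec} we define $Y_{c,m}$ (subsection \ref{variety subsec}), bound the class of its fundamental group from above (subsection \ref{nilp subsec}) and from below (subsection \ref{class subsec}), and prove the three statements above (subsection \ref{embed subsec}).

\section{Technical preliminaries}\label{prelim sec}

\subsection{Preliminaries from group theory}\label{group prep}

For a group $\Gamma$, let $\gr\Gamma=\bigoplus_k\gamma_k\Gamma/\gamma_{k+1}\Gamma$ be its graded Lie ring. A \emph{Lie monomial} is an iterated bracket with an arbitrary placement of brackets.

\begin{prop}\label{monomial prop}
Let $g,g'\in\Gamma$ have commuting normal closures, where $g=g'$ is allowed. Let $t,t'\in\gr_1\Gamma$ be their classes. Then every Lie monomial in $\gr\Gamma$ which contains $t$ and $t'$ at two different places is zero.
\end{prop}
\begin{proof}
A normal subgroup $K$ gives the ideal $\bigoplus_k(K\cap\gamma_k\Gamma)/(K\cap\gamma_{k+1}\Gamma)$ of $\gr\Gamma$, and commuting normal subgroups give commuting ideals. The smallest sub-bracket containing both places is the bracket of an element of one ideal with an element of the other.
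\end{proof}

Let $\Gamma$ be finitely generated and nilpotent. We use the following standard facts, see \cite[Chapters 1 and 6]{Segal}. The group $\Gamma$ is residually finite and virtually torsion-free, and its torsion elements form a finite subgroup. Its rational Maltsev Lie algebra $\m(\Gamma)$ does not change on passing to a subgroup of finite index, and $\gr\m(\Gamma)=\gr\Gamma\otimes\Q$. The map $\log\colon\Gamma\to\m(\Gamma)$ is a homomorphism for the Campbell--Hausdorff product, and its image contains an additive lattice of full rank. Finally, $\log g\in\gamma_k\m(\Gamma)$ if and only if $g$ has finite order modulo $\gamma_k\Gamma$.

Put $A_0=A_c=\{1\}$ and $A_k=\{1,\dots,m\}$ for $0<k<c$. The algebra $\uu_{c,m}$ has a basis of matrix units
\[
E^{k,l}_{a,b},\qquad 0\le k<l\le c,\quad a\in A_k,\quad b\in A_l.
\]
Its centre is spanned by the corner element $E:=E^{0,c}_{1,1}$. The next statement is a variant of Birkhoff's embedding theorem \cite{Birk}.

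\begin{prop}\label{birkhoff prop}
Let $\n$ be a finite-dimensional nilpotent Lie algebra over $\Q$, and let $\lambda$ be a non-zero linear form on $\gamma_k\n/\gamma_{k+1}\n$. For some $m$ there is a homomorphism $\n\to\uu_{k,m}$ that sends each $x\in\gamma_k\n$ to $\lambda(x)E$.
\end{prop}
\begin{proof}
Let $R$ be the enveloping algebra of $\n$ and $\mathfrak a$ its augmentation ideal. The Poincar\'e--Birkhoff--Witt theorem, applied to a basis adapted to the lower central series, gives $\n\cap\mathfrak a^j=\gamma_j\n$ for all $j$. So $\lambda$ extends to a linear form $\widetilde\lambda$ on $\mathfrak a^k/\mathfrak a^{k+1}$. Let $\n$ act by left multiplication on
\[
V=(R/\mathfrak a^{k+1})/\ker\widetilde\lambda .
\]
The images of $R,\mathfrak a,\dots,\mathfrak a^k$ filter $V$, and $\n$ maps each term into the next one. The first and the last graded pieces are lines, identified with $\Q$ by the augmentation and by $\widetilde\lambda$. An element $x\in\gamma_k\n$ kills the image of $\mathfrak a$ and sends $1$ to $\lambda(x)$ in the last piece. It remains to choose an adapted basis and to pad the middle blocks with zeros up to a common size.
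\end{proof}

\begin{lemma}\label{presentation lemma}
Let a Lie algebra $\g$ over $\Q$ contain elements $e_k(a,b)$, for $1\le k\le c$, $a\in A_{k-1}$ and $b\in A_k$. Suppose that:
\begin{enumerate}
\item every Lie monomial in these elements in which some index $k$ occurs twice is zero;
\item $[e_k(a,b),e_l(a',b')]=0$ for $|k-l|\ge2$;
\item $[e_k(a,b),e_{k+1}(b',d)]$ is zero for $b\ne b'$, and is independent of $b$ for $b=b'$.
\end{enumerate}
Then $E^{k-1,k}_{a,b}\mapsto e_k(a,b)$ extends to a homomorphism $\uu_{c,m}\to\g$.
\end{lemma}
\begin{proof}
Let $\mathfrak l$ be the Lie algebra with these generators and relations. The matrix units satisfy (1)--(3), so $\mathfrak l$ surjects onto $\uu_{c,m}$. It suffices to show that $\dim\mathfrak l\le\dim\uu_{c,m}$.

For $0\le k<l\le c$ call a bracket
\[
[e_{k+1}(a_k,b_{k+1}),[e_{k+2}(a_{k+1},b_{k+2}),\dots,e_l(a_{l-1},b_l)]\dots]
\]
a \emph{chain}. Bracket a generator $e_j(a,b)$ with it. For $j=k$ the result is a chain. For $j=l+1$ it is minus a chain, by (2) and the Leibniz rule. In all other cases it is zero by (1) or (2). Hence chains span $\mathfrak l$.

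Two consecutive generators enter a chain only through their bracket. Indeed, by (2) we have $[e_j,[e_{j+1},T]]=[[e_j,e_{j+1}],T]$ whenever $T$ involves only indices $\ge j+2$. By (3), a chain is therefore zero unless $a_j=b_j$ for all $k<j<l$, and then it depends only on $(k,l,a_k,b_l)$. These quadruples index a basis of $\uu_{c,m}$.
\end{proof}

\subsection{A commutation lemma}\label{comm prep}

Let $\A$ be a finite set of linear hyperplanes $H=\{\ell_H=0\}$ in $\C^n$, and let $U$ be the complement of their union. The positively oriented meridians of $H$ form a conjugacy class in $\pi_1(U)$. Let $K_H$ be the normal subgroup that they generate. The subgroups $K_H$ together generate $\pi_1(U)$.

\begin{lemma}\label{commutation lemma}
Let $z,z'$ be two of the coordinates on $\C^n$, and suppose that no equation of $\A$ involves both. If $\ell_H$ involves $z$ and $\ell_{H'}$ involves $z'$, then $[K_H,K_{H'}]=1$.
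\end{lemma}
\begin{proof}
Let $B\subseteq\C^{n-1}$ be the complement of those hyperplanes whose equations do not involve $z$. Forgetting $z$ gives a smooth surjective morphism $U\to B$ of smooth varieties, whose fibres are complements of finite sets in $\C$. For a smooth surjective morphism with connected fibres, Nori's lemma \cite[Lemma 1.5]{Nori} gives an exact sequence
\[
\pi_1(F)\to\pi_1(U)\to\pi_1(B)\to1,
\]
where $F$ is a general fibre. A meridian of $H$ bounds a disc in $B\times\C$. Hence $K_H$ lies in the image of $\pi_1(F)$.

Choose a general base point, and let $F$ and $F'$ be the fibres through it in the directions $z$ and $z'$. Then $K_H$ and $K_{H'}$ lie in the images of $\pi_1(F)$ and $\pi_1(F')$ respectively. By assumption, the $(z,z')$-plane through the base point meets $U$ in $F\times F'$. So the two images commute.
\end{proof}

\subsection{A modification lemma}\label{modif prep}

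A \emph{flat} is an intersection of hyperplanes of $\A$. For a flat $L$, let $\A_L$ be the set of hyperplanes containing it. Let $\LL$ be a set of flats of codimension at least $2$, none of which contains another.

Remove from $\C^n$ all the subspaces $L\cap H$ with $L\in\LL$ and $H\notin\A_L$. The remaining parts of the flats $L\in\LL$ are non-empty and pairwise disjoint. Blow them up, and remove the strict transforms of all the hyperplanes. We obtain a smooth quasi-projective variety
\[
Y(\A,\LL)=U\sqcup\bigsqcup_{L\in\LL}D_L,
\]
where $D_L$ is a dense open part of the exceptional divisor over $L$. The order of $\ell_H$ along $D_L$ is $1$ if $H\in\A_L$, and $0$ otherwise.

Let $\h(\A)$ be the \emph{holonomy Lie algebra} over $\Q$. It has generators $t_H$, $H\in\A$, of degree one, and relations
\begin{equation}\label{hol}
\Big[t_H,\sum_{H'\in\A_X}t_{H'}\Big]=0\qquad\text{for each flat $X$ of codimension $2$ and each $H\in\A_X$.}
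\end{equation}
Let $\g(\A,\LL)$ be its quotient by the relations
\begin{equation}\label{lin}
\sum_{H\in\A_L}t_H=0,\qquad L\in\LL.
\end{equation}

\begin{lemma}\label{modification lemma}
Let $\Gamma=\pi_1(Y(\A,\LL))$ and $\g=\g(\A,\LL)$.
\begin{enumerate}
\item The map $\pi_1(U)\to\Gamma$ is onto. For each $L\in\LL$ its kernel contains a product of meridians with exactly one factor for each $H\in\A_L$.
\item The classes $t_H$ of the meridians generate $\gr\Gamma$ and satisfy \eqref{hol} and \eqref{lin}.
\item If $\Gamma$ is nilpotent, then the resulting map $\g\to\gr\Gamma\otimes\Q$ is an isomorphism, and $\m(\Gamma)\simeq\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map is onto because $U$ is a dense Zariski open subset of a smooth variety. Take a small disc in a general complex line through a general point of $L$, centred at that point. Its strict transform lies in $Y(\A,\LL)$, so its boundary is trivial in $\Gamma$. A general small translate of the disc meets each $H\in\A_L$ once, transversally and at distinct points, and it meets no other hyperplane. So the boundary is a product of the stated form.

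(2) Generation and \eqref{lin} follow from (1). For \eqref{hol}, take a small ball of complex dimension $2$ transversal to $X$ at a general point. The circle acts by scalars on its intersection with $U$. An orbit is central in the fundamental group of this intersection, and its homology class is $\sum_{H'\in\A_X}t_{H'}$.

(3) Fix $s\ge1$, and let $\g^{(s)}$ be the quotient of $\g\otimes\C$ by its part of degree greater than $s$. Consider the closed $\g^{(s)}$-valued form
\[
\omega=\sum_Ht_H\,d\log\ell_H .
\]
We have $[\omega,\omega]=\sum_X[\omega_X,\omega_X]$, where $X$ runs over the flats of codimension $2$ and $\omega_X$ is the partial sum over $\A_X$. Fix $H_0\in\A_X$. By \eqref{hol}, the bracket $[\omega_X,\omega_X]$ does not change if each $\ell_H$ is replaced by $\ell_H/\ell_{H_0}$. After this replacement $\omega_X$ is pulled back from a curve, so the bracket is zero.

By \eqref{lin}, $\omega$ has no poles along the divisors $D_L$. Thus $\omega/2\pi i$ defines a flat connection on all of $Y(\A,\LL)$. With a suitable sign convention, its monodromy $\Gamma\to\exp\g^{(s)}$ sends a meridian of $H$ to $\exp t_H$ modulo commutators. It therefore induces a homomorphism $\gr\Gamma\to\g^{(s)}$ with $t_H\mapsto t_H$. Since $s$ is arbitrary, the surjection $\g\to\gr\Gamma\otimes\Q$ is injective.

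For large $s$ the monodromy gives a homomorphism $\m(\Gamma)\otimes\C\to\g\otimes\C$. It is an isomorphism because it is one on the associated graded algebras. We descend to $\Q$ as in \cite{Cor}. A derivation of $\m(\Gamma)$ inducing the identity on the abelianisation is a solution of a system of linear equations over $\Q$. This system is solvable over $\C$, hence over $\Q$. Such a derivation acts as multiplication by $k$ on $\gr_k\m(\Gamma)$. Its generalised eigenspaces give an isomorphism $\m(\Gamma)\simeq\gr\m(\Gamma)=\g$.
\end{proof}

The passage to surfaces is standard.

\begin{prop}\label{surface prop}
The fundamental groups of smooth connected quasi-projective varieties include all finite groups, and they are closed under finite products and under passing to subgroups of finite index. Each of them is the fundamental group of a smooth affine surface.
\end{prop}
\begin{proof}
A finite group $Q$ acts freely on the variety of injective maps $Q\to\C^2$, which is simply connected. Products are clear, and finite covers are quasi-projective by the Riemann existence theorem.

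Every smooth quasi-projective variety is the base of a bundle of affine spaces whose total space is affine \cite[Lemme 1.5]{Jou}. Multiplying by $\C^2$, we may assume that this total space has dimension at least $2$. A general hyperplane section of a smooth connected affine variety of dimension at least $3$ is smooth and connected, with the same fundamental group \cite[Part II, 5.1]{GM}. So we can cut down to a surface.
\end{proof}

\section{The construction}\label{main sec}

\subsection{The variety}\label{variety subsec}

Fix $c,m\ge1$ and put $J=\{0,1,\dots,c\}$. Let $\I$ be the set of \emph{intervals}
\[
[p,q]=\{p,p+1,\dots,q\},\qquad 1\le p\le q\le c.
\]
Note that no interval contains $0$. An \emph{edge} is a two-element subset $e\subseteq J$. An interval \emph{separates} $e$ if it contains exactly one element of $e$. Let $\I_e$ be the set of intervals separating $e$. It contains $\{\max e\}$, so it is not empty.

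We work in the affine space with coordinates
\[
z_{I,a},\qquad I\in\I,\quad a\in\{0,1,\dots,m\}.
\]
A \emph{labelling} is a map $\eps\colon\I\to\{0,1,\dots,m\}$. Its \emph{sign} is $\sgn\eps=(-1)^{|\eps^{-1}(0)|}$. A labelling defines $c+1$ linear forms
\[
x_i^\eps=\sum_{I\ni i}z_{I,\eps(I)},\qquad i\in J.
\]
Here $x_0^\eps=0$. The forms $x_1^\eps,\dots,x_c^\eps$ are linearly independent, because singletons are intervals. For an edge $e=\{i,j\}$ put
\[
H_e^\eps=\{x_i^\eps=x_j^\eps\}.
\]
The equation of $H_e^\eps$ involves exactly the variables $z_{I,\eps(I)}$ with $I\in\I_e$, each with coefficient $\pm1$.

For fixed $\eps$, the hyperplanes $H^\eps_e$ form an arrangement $\A^\eps$. It is the pull-back of the braid arrangement in $\C^J/\C$ under a surjective linear map. We set
\[
\A=\bigcup_\eps\A^\eps.
\]

On the subspace $\Delta$ where $z_{I,a}$ does not depend on $a$, the forms $x_i^\eps$ do not depend on $\eps$, and those with $i\ge1$ remain independent. So the hyperplane $H^\eps_e$ determines $e$, which we call its \emph{type}. Hyperplanes of type $e$ correspond bijectively to the restrictions $\eps|_{\I_e}$.

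Call $H_e^\eps$ and $H_f^\delta$ \emph{compatible} if $\eps=\delta$ on $\I_e\cap\I_f$. A family of pairwise compatible hyperplanes lies in a single $\A^\eps$. Two distinct hyperplanes of the same type are never compatible.

Given an edge $e$ and labels $a_I\in\{1,\dots,m\}$ for $I\in\I_e$, we call the set of hyperplanes
\[
\mathcal B=\{H_e^\eps \mid \eps(I)\in\{0,a_I\}\text{ for all }I\in\I_e\}
\]
a \emph{box} of type $e$. Every hyperplane of $\A$ belongs to some box. Let $L_{\mathcal B}$ be the intersection of the hyperplanes of $\mathcal B$, and let $\LL$ be the set of all these flats.

\begin{prop}\label{flats prop}
The following hold.
\begin{enumerate}
\item A hyperplane of $\A$ containing the intersection of two hyperplanes of $\A^\eps$ belongs to $\A^\eps$.
\item The hyperplanes containing $L_{\mathcal B}$ are exactly those of $\mathcal B$. The flats in $\LL$ have codimension at least $2$, and none contains another.
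\end{enumerate}
\end{prop}
\begin{proof}
(1) The equation of such a hyperplane is a combination of two equations from $\A^\eps$. So it involves only variables of the form $z_{I,\eps(I)}$.

(2) Let $H\supseteq L_{\mathcal B}$, so that $\ell_H$ is a combination of the equations from $\mathcal B$. Restricting to $\Delta$ shows that $H$ has type $e$. Its equation involves only the variables $z_{I,0}$ and $z_{I,a_I}$, hence $H\in\mathcal B$. Every box of type $e$ has $2^{|\I_e|}\ge2$ elements, and boxes of different types are disjoint. So no box contains another, and the last assertion follows.
\end{proof}

The variety of Theorem \ref{C} is
\[
Y=Y_{c,m}:=Y(\A,\LL).
\]
It is rational, since it contains $U$ as a dense open subset. Until the end of the proof of Theorem \ref{C} we write $\Gamma=\pi_1(Y)$ and $\g=\g(\A,\LL)$. The generator attached to $H_e^\eps$, with $e=\{i,j\}$, is denoted by $t_e^\eps$ or $t_{ij}^\eps$.

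\begin{ex}
Let $c=2$ and $m=1$. Regard $-z_{[1,2],a}$, $z_{\{1\},a}$ and $z_{\{2\},a}$ as points of colours $0$, $1$ and $2$. Then $U$ is the space of six points in $\C$, two of each colour, in which points of different colours are distinct. We add three divisors, along each of which the four points of two colours come together.
\end{ex}

\subsection{\texorpdfstring{$\pi_1(Y)$}{The fundamental group} is nilpotent of class at most \texorpdfstring{$c$}{c}}\label{nilp subsec}

Let $\overline K_H$ be the image of $K_H$ in $\Gamma$.

\begin{prop}\label{nilpotent prop}
If $H$ and $H'$ are not compatible, then $\overline K_H$ and $\overline K_{H'}$ commute. Every $\overline K_H$ is abelian, and $\Gamma$ is nilpotent.
\end{prop}
\begin{proof}
If $H$ and $H'$ are not compatible, their equations involve variables $z_{I,a}$ and $z_{I,a'}$ with the same $I$ and with $a\ne a'$. No equation of $\A$ involves both of these, so Lemma \ref{commutation lemma} applies.

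Now choose a box $\mathcal B$ containing $H$. By Lemma \ref{modification lemma}(1), some meridian of $H$ lies in the normal subgroup
\[
\prod_{H'\in\mathcal B\setminus\{H\}}\overline K_{H'}.
\]
This subgroup therefore contains $\overline K_H$. It also commutes with $\overline K_H$, because no $H'$ in the product is compatible with $H$. Hence $\overline K_H$ is abelian.

Thus $\Gamma$ is a product of finitely many abelian normal subgroups. By Fitting's theorem such a group is nilpotent.
\end{proof}

We record the relations that hold in $\gr\Gamma$. By Lemma \ref{modification lemma}(3), they also hold in $\g=\gr\Gamma\otimes\Q$.
\begin{itemize}
\item[(R1)] A Lie monomial in the $t_H$ is zero if it contains two incompatible hyperplanes, or if some type occurs in it twice.
\item[(R2)] For each $\eps$ and distinct $i,j,k,l$, one has $[t^\eps_{ij},t^\eps_{kl}]=0$. For distinct $i,j,k$, one has $[t^\eps_{ij},t^\eps_{ik}+t^\eps_{jk}]=0$.
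\item[(R3)] For each box $\mathcal B$, the sum $t_{\mathcal B}:=\sum_{H\in\mathcal B}t_H$ is zero.
\end{itemize}
Here (R1) follows from Propositions \ref{monomial prop} and \ref{nilpotent prop}. The other two follow from \eqref{hol}, \eqref{lin} and Proposition \ref{flats prop}.

For distinct $j_0,\dots,j_r\in J$, with $r\ge1$, define the \emph{path bracket}
\[
P^\eps(j_0,\dots,j_r)=[t^\eps_{j_0j_1},[t^\eps_{j_1j_2},\dots,t^\eps_{j_{r-1}j_r}]\dots].
\]
Let $\mathfrak t^\eps\subseteq\gr\Gamma$ be the Lie subring generated by all $t_e^\eps$ for the given $\eps$. By (R1), $\gr\Gamma$ is the sum of the subrings $\mathfrak t^\eps$.

\begin{prop}\label{upper prop}
The ring $\mathfrak t^\eps$ is zero in degrees greater than $c$. Its part of degree $c$ is spanned by the brackets $P^\eps(j_0,\dots,j_c)$ with $j_0=0$ and $j_c=c$. In particular, $\Gamma$ has class at most $c$.
\end{prop}
\begin{proof}
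We drop $\eps$ from the notation. For $0\le i<c$, let $\mathfrak f_i$ be the subring generated by the $t_{ij}$ with $j>i$. If $k,l>i$, then (R2) gives $[t_{kl},t_{ik}]=[t_{ik},t_{il}]$, and $[t_{kl},t_{ij}]=0$ for $j\ne k,l$. So $\mathfrak f_k$ normalises $\mathfrak f_i$ for $k>i$. It follows that
\[
\mathfrak t=\mathfrak f_0+\dots+\mathfrak f_{c-1}.
\]
The ring $\mathfrak f_i$ has $c-i$ generators, so by (R1) it vanishes in degrees greater than $c-i$. This proves the first assertion. It gives $\gamma_{c+1}\Gamma=\gamma_{c+2}\Gamma$, and this group is trivial because $\Gamma$ is nilpotent.

In degree $c$, only monomials containing each generator of $\mathfrak f_0$ exactly once can be non-zero. By the Jacobi identity they are combinations of brackets
\[
[t_{0j_1},[t_{0j_2},\dots,t_{0j_c}]\dots]\qquad\text{with } j_c=c.
\]
For $r\ge2$, relations (R2) show that $t_{0j_1}$ commutes with $P(0,j_2,\dots,j_r)+P(j_1,j_2,\dots,j_r)$. Hence
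\[
[t_{0j_1},P(0,j_2,\dots,j_r)]=-P(0,j_1,j_2,\dots,j_r).
\]
By induction, each of the brackets above equals $\pm P(0,j_1,\dots,j_c)$.
\end{proof}

\subsection{\texorpdfstring{$\pi_1(Y)$}{The fundamental group} has rational class \texorpdfstring{$c$}{c}}\label{class subsec}

We now show that the relations (R3) do not kill the part of degree $c$. Let $\mathfrak S$ be the symmetric group of $J$, with permutations composed from right to left. Let $\tau_e$ be the transposition of the two elements of an edge $e$, and let $\sigma$ be the cycle $i\mapsto i+1 \pmod{c+1}$. The following elementary fact explains why the variables are indexed by intervals.

\begin{lemma}\label{cycle lemma}
Suppose that $\sigma=\tau_{e_1}\cdots\tau_{e_c}$. Then for each $s$ there is an interval which separates $e_s$ and does not separate any $e_r$ with $r\ne s$.
\end{lemma}
\begin{proof}
Let $\sigma'$ be the product with the factor $\tau_{e_s}$ omitted. Then $\sigma'=\sigma\theta$, where $\theta$ is conjugate to $\tau_{e_s}$. Write $\theta=\tau_{\{p-1,q\}}$ with $1\le p\le q\le c$. The permutation $\sigma'$ has exactly two orbits, namely $I=[p,q]$ and $J\setminus I$.

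The $c-1$ remaining edges cannot connect $c+1$ vertices. So the group generated by their transpositions has at least two orbits. This group contains $\sigma'$, hence its orbits are $I$ and $J\setminus I$. Thus $I$ separates no $e_r$ with $r\ne s$. It separates $e_s$, since otherwise $\sigma$ would preserve $I$.
\end{proof}

For $p\in J$ put
\[
b_p^\eps=P^\eps(p,p+1,\dots,p+c),
\]
with the entries read modulo $c+1$.

\begin{prop}\label{functional prop}
There is a linear form $\Phi$ on the degree $c$ part $\g_c$ of $\g$ such that $\Phi(b_p^\eps)=\sgn\eps$ for all $p$ and $\eps$.
\end{prop}
\begin{proof}
\textbf{Step 1. Definition of $\Phi$.} Regard the group algebra $\Q[\mathfrak S]$ as a Lie algebra. For a labelling $\eps$, define
\[
\pi_\eps\colon\h(\A)\to\Q[\mathfrak S],\qquad
\pi_\eps(t_H)=\begin{cases}\tau_e&\text{if }H=H_e^\eps,\\0&\text{if }H\notin\A^\eps.\end{cases}
\]
This respects \eqref{hol}. Indeed, if a flat of codimension $2$ lies on at least two hyperplanes of $\A^\eps$, then their types are two disjoint edges or the three edges of a triangle. In both cases the sum of the transpositions commutes with each of them.

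Let $\varphi\colon\Q[\mathfrak S]\to\Q$ take the coefficient of $\sigma$. On the degree $c$ part of $\h(\A)$ put
\[
\Phi=\sum_\eps\sgn\eps\cdot(\varphi\circ\pi_\eps).
\]

\textbf{Step 2. $\Phi$ descends to $\g_c$.} In degree $c$, the kernel of $\h(\A)\to\g$ is spanned by Lie monomials
\[
w=M(t_{\mathcal B},t_{H_2},\dots,t_{H_c}),
\]
where $\mathcal B$ is a box and each argument occurs once. Let $e_1$ be the type of $\mathcal B$, let $a_I$ be its labels, and let $e_r$ be the type of $H_r$ for $r\ge2$. Let $\Xi$ be the set of labellings $\eps$ such that
\[
\eps(I)\in\{0,a_I\}\ \text{ for all }I\in\I_{e_1},\qquad H_2,\dots,H_c\in\A^\eps.
\]
Then $\pi_\eps(w)$ equals $M(\tau_{e_1},\dots,\tau_{e_c})$ for $\eps\in\Xi$, and is zero otherwise. Therefore
\[
\Phi(w)=\varphi\big(M(\tau_{e_1},\dots,\tau_{e_c})\big)\cdot\sum_{\eps\in\Xi}\sgn\eps .
\]
Suppose that the first factor is non-zero. Then $\sigma$ is the product of $\tau_{e_1},\dots,\tau_{e_c}$ in some order. By Lemma \ref{cycle lemma}, some interval $I$ separates $e_1$ and none of $e_2,\dots,e_c$. The conditions $H_r\in\A^\eps$ do not involve $\eps(I)$. So switching $\eps(I)$ between $0$ and $a_I$ is an involution of $\Xi$ which reverses the sign, and the second factor is zero.

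\textbf{Step 3. The values of $\Phi$.} An interval is a proper non-empty subset of $J$, so it separates some edge of the path $p,p+1,\dots,p+c$. Hence $\pi_\delta(b_p^\eps)=0$ for $\delta\ne\eps$. It remains to check that $\varphi(\pi_\eps(b_p^\eps))=1$. Conjugation by $\sigma$ preserves $\varphi$, so we may take $p=0$.

Put $s_k=\tau_{\{k-1,k\}}$. The bracket $[s_1,[s_2,\dots,s_c]\dots]$ is a signed sum of words containing each $s_k$ once. The word $s_1s_2\cdots s_c$ has coefficient $1$ and represents $\sigma$. In any other word, some $s_k$ stands to the right of $s_{k+1}$. Such a word sends $k$ to a number less than $k$, so it does not represent $\sigma$.
\end{proof}

Next we determine how brackets depend on the labels.

\begin{lemma}\label{label lemma}
Let $M^\eps=M(t^\eps_{e_1},\dots,t^\eps_{e_r})\in\g$ be a Lie monomial in which each argument occurs once. Fix $s$, and let $\I'$ be the set of intervals that separate $e_s$ and none of the other edges.
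\begin{enumerate}
\item If $\I'$ is empty, then $M^\eps=0$.
\item If $\I'=\{I\}$, then $\sgn\eps\cdot M^\eps$ does not depend on $\eps(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a box $\mathcal B$ containing $H^\eps_{e_s}$, and replace $t^\eps_{e_s}$ by $t_{\mathcal B}=0$ in $M^\eps$. Expand the sum. By (R1), only those hyperplanes of $\mathcal B$ contribute whose labels agree with $\eps$ on $\I_{e_s}\setminus\I'$.

In case (1) the only remaining term is $M^\eps$. In case (2), take $\eps(I)=a$ for any $a\ge1$. Two terms remain, and we get $M^\eps+M^{\eps'}=0$, where $\eps'$ is obtained from $\eps$ by changing the label of $I$ to $0$. Since $\sgn\eps'=-\sgn\eps$, this is the claim.
\end{proof}

\begin{prop}\label{rank one prop}
The space $\g_c$ is one-dimensional.
\end{prop}
\begin{proof}
Consider $P^\eps(j_0,\dots,j_c)$ with $j_0=0$ and $j_c=c$. An interval that separates $\{j_{s-1},j_s\}$ and no other edge of the path must be $\{j_s,\dots,j_c\}$. By Lemma \ref{label lemma}(1), the bracket is zero unless all these sets are intervals, that is, unless $j_s=s$ for all $s$. By Proposition \ref{upper prop}, the degree $c$ part of $\mathfrak t^\eps\otimes\Q$ is spanned by $b_0^\eps$. Applying $\Phi$, we find that $b_p^\eps=b_0^\eps\ne0$ for every $p$.

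Now let $I=[p,q]$. This is the only interval that separates the edge $\{q,q+1\}$ (read modulo $c+1$) and no other edge of the path $p,p+1,\dots,p+c$. By Lemma \ref{label lemma}(2), the element $\sgn\eps\cdot b_p^\eps=\sgn\eps\cdot b_0^\eps$ does not depend on $\eps(I)$. This holds for every $I$, so all the $b_0^\eps$ are equal up to sign.
\end{proof}

\subsection{The embeddings}\label{embed subsec}

\begin{proof}[Proof of Theorem \ref{C}]
By Propositions \ref{nilpotent prop}, \ref{upper prop} and \ref{rank one prop} and Lemma \ref{modification lemma}(3), the group $\Gamma$ is nilpotent of class $c$, the subgroup $\gamma_c\Gamma$ has rank one, and $\m(\Gamma)\simeq\g$. It remains to embed $\uu_{c,m}$ in $\g$.

Consider the labellings with $\eps(\{k\})\in A_k$ for $1\le k\le c$, and with $\eps(I)=1$ whenever $|I|\ge2$. For these, $t^\eps_{k-1,k}$ depends only on $a=\eps(\{k-1\})$ and $b=\eps(\{k\})$, where we put $a=1$ if $k=1$. Denote it by $e_k(a,b)$. We check the conditions of Lemma \ref{presentation lemma}.

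Condition (1) is part of (R1). In condition (2), the two hyperplanes are either incompatible or lie in one $\A^\eps$, so (R1) or (R2) applies. In condition (3) with $b\ne b'$, they are incompatible at the interval $\{k\}$. For $b=b'$ they come from one labelling $\eps$ as above, with $\eps(\{k\})=b$. By (R2),
\[
[e_k(a,b),e_{k+1}(b,d)]=[t^\eps_{k-1,k},t^\eps_{k,k+1}]=-[t^\eps_{k-1,k},t^\eps_{k-1,k+1}].
\]
The only interval that separates $\{k-1,k\}$ but not $\{k-1,k+1\}$ is $\{k\}$. By Lemma \ref{label lemma}(2), the last bracket is independent of $b\in\{1,\dots,m\}$.

We obtain a homomorphism $\uu_{c,m}\to\g$. It sends $E$ to $b_0^\eps$, where $\eps$ is the constant labelling $1$. This is non-zero by Proposition \ref{functional prop}. Every non-zero ideal of $\uu_{c,m}$ meets the centre $\Q E$ non-trivially, so the homomorphism is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
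\textbf{Step 1. Lie algebras.} Let $\n=\m(N)$. For each $k\le c$ choose a basis of the dual of $\gamma_k\n/\gamma_{k+1}\n$. For each element $\lambda$ of this basis, Proposition \ref{birkhoff prop} and Theorem \ref{C} give a variety $Y_\lambda=Y_{k,m}$ and a homomorphism
\[
\rho_\lambda\colon\n\to\m(\pi_1(Y_\lambda)).
\]
The target has class $k$, and $\rho_\lambda(x)\ne0$ for every $x\in\gamma_k\n$ with $\lambda(x)\ne0$.

Let $\Gamma_0$ be a torsion-free subgroup of finite index in $\prod_\lambda\pi_1(Y_\lambda)$, where the product is over all $k$ and $\lambda$. It has class at most $c$. Put $\m=\m(\Gamma_0)$, and let $\rho=(\rho_\lambda)\colon\n\to\m$. If $x\in\gamma_k\n\setminus\gamma_{k+1}\n$, then $\rho(x)$ is non-zero in some factor of class $k$, so $\rho(x)\notin\gamma_{k+1}\m$. Each factor of class $c$ contributes one dimension to $\gamma_c\m$, and the other factors contribute nothing. Hence
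\begin{equation}\label{strict}
\rho^{-1}(\gamma_k\m)=\gamma_k\n\ \text{ for all }k,\qquad\dim\gamma_c\m=\dim\gamma_c\n.
\end{equation}

\textbf{Step 2. Lattices.} By Lemma \ref{modification lemma}(3), the algebra $\m$ is positively graded. For an integer $n\ge1$, multiplication by $n^j$ in degree $j$ is an automorphism $\delta_n$ of $\m$. The set $\log\Gamma_0$ contains an additive lattice of full rank. So for sufficiently divisible $n$ it contains $\delta_n\rho(\log g)$ for all $g$ in a finite generating set of $N$. Then $\delta_n\circ\rho$ defines a homomorphism $f\colon N\to\Gamma_0$. By \eqref{strict},
\begin{equation}\label{isolator}
f(g)\in\gamma_k\Gamma_0\quad\Longrightarrow\quad g\text{ has finite order in }N/\gamma_kN .
\end{equation}
In particular, $\gamma_kN$ has finite index in $f^{-1}(\gamma_k\Gamma_0)$, and the kernel of $f$ is finite. The finitely generated abelian groups $f(\gamma_cN)\subseteq\gamma_c\Gamma_0$ have the same rank by \eqref{strict}.

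If $N$ is torsion-free, then $f$ is injective. Applying Proposition \ref{surface prop} to $\Gamma_0$ proves the last assertion of the theorem.

\textbf{Step 3. Torsion.} For $2\le k\le c+1$, the group $N/\gamma_kN$ is residually finite and has a finite torsion subgroup. Choose a finite quotient $Q_k$ of it into which that subgroup injects. Put
\[
\Gamma=\Gamma_0\times Q_2\times\dots\times Q_{c+1},
\]
and map $N$ to $\Gamma$ by $f$ and the quotient maps. The group $\Gamma$ has class at most $c$.

Suppose that $g\in N$ is sent into $\gamma_k\Gamma$, where $2\le k\le c+1$. By \eqref{isolator}, $g$ has finite order in $N/\gamma_kN$. Its image in $Q_k$ lies in $\gamma_kQ_k=1$. Hence $g\in\gamma_kN$. For $k=c+1$ this shows that $N\to\Gamma$ is injective, and (1) and (2) follow. Property (3) holds because $\gamma_c\Gamma$ has the same rank as $\gamma_c\Gamma_0$. By Proposition \ref{surface prop}, $\Gamma$ is the fundamental group of a smooth affine surface.
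\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Let $G$ be the given group. By Proposition \ref{surface prop} we may assume that it is infinite. Choose a normal torsion-free nilpotent subgroup $N$ of finite index, and put $Q=G/N$. Let $N\subseteq\Gamma=\pi_1(S)$ be as in Theorem \ref{A}, with $\Gamma$ torsion-free. By the Kaloujnine--Krasner theorem, $G$ embeds in the wreath product $N^Q\rtimes Q$, and hence in $\Gamma^Q\rtimes Q$. The latter group is virtually nilpotent of the same rational class as $G$.

Let $X$ be the simply connected variety of injective maps $Q\to\C^2$. The group $Q$ acts freely on $S^Q\times X$ and fixes the diagonal points of $S^Q$. So the smooth quasi-projective variety $(S^Q\times X)/Q$ has fundamental group $\Gamma^Q\rtimes Q$. Proposition \ref{surface prop} replaces it by an affine surface.
\end{proof}

\end{document}
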